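\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{An optimal interference experiment to test all event-based corpuscular models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Mach-Zehnder experiment with one switched arm can refute particular event-based corpuscular models, but not all of them. We study the experiment with two switched arms and determine the strongest test it can provide against every model in which the particle takes one path and the apparatus has unlimited memory. For an ideal interferometer, $N$ photons and at most $S$ switches, we find the smallest attainable probability that such a model imitates quantum theory, exactly for all $N$ and $S$. As $N$ grows it tends to the reciprocal of a Pell number, which is of order $(1+\sqrt2)^{-S}$. For any efficiency $\eta$, visibility $V$ and switching rate, we obtain the largest expected evidence over all switching procedures, phase values and methods of data analysis. If the phases can move by only $\epsilon$ per photon and $V<1$, the optimal evidence per photon is $\eta V^2\epsilon^4/[2(1-V^2)]$ to leading order. In each case we construct both the test and a corpuscular model which shows that it cannot be improved.
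\end{abstract}

\noindent Keywords: quantum mechanics, Mach-Zehnder interferometer, corpuscular models, hypothesis testing

\section{Introduction}

\subsection{Mach-Zehnder interferometer with two switchable arms}

Take a Mach-Zehnder interferometer (MZI) with a phase modulator in each arm and detectors $D_0$ and $D_1$ at its outputs. If the arms impose phases $\phi_0$ and $\phi_1$, wave theory gives the normalized intensities~\cite{Born}
\begin{equation}
I_0=\sin^2\frac{\Delta}{2},\qquad I_1=\cos^2\frac{\Delta}{2},\qquad \Delta=\phi_0-\phi_1 .
\label{wave}
\end{equation}
Single photons build up the same pattern, although a photon is never found in both arms~\cite{Grangier}. We send in one photon per trial and allow the modulators to change between trials. A change of one modulator between two successive trials is called a \emph{switch}. A simultaneous change of both counts as two switches.

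\subsection{Event-based corpuscular model and its experimental test}

De Raedt, De Raedt and Michielsen showed that Eq.~(\ref{wave}) can be generated by particles that take one path each, provided that the beam splitters remember earlier particles~\cite{DeRaedt,Review}. Michielsen \emph{et al.}~\cite{Proposal} proposed to test this model by switching one arm every $K$ photons, either systematically or at random. In their simulations the memory lags behind the setting. The fringes then shift and lose visibility, an effect that fades for large $K$. Ionicioiu also proposed an experiment to falsify the model~\cite{Ionicioiu}. Brida \emph{et al.}~\cite{Brida} carried out the proposal of Ref.~\cite{Proposal} and found agreement with quantum theory.

The experiment of Refs.~\cite{Proposal,Brida} tests a given algorithm. Reference~\cite{Proposal} also allows for variations of that algorithm, and switching one arm cannot exclude all of these (see section~4).

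\subsection{Model-independent tests}

With two controlled arms, one quantum particle can reveal the parity of two settings, whereas one classical particle cannot~\cite{Massar}. The classical constraint is the vanishing of Sorkin's second-order interference term~\cite{Sorkin}. Del Santo and Daki\'c formulated it as a coherence equality~\cite{DelSanto}. Horvat and Daki\'c~\cite{Horvat} and Zhang, Chen and Chitambar~\cite{Zhang} used it to characterize what a classical particle can do in a single trial. Reference~\cite{DelSanto} also gives a martingale bound for $N$ trials, with new uniformly random settings in each. To our knowledge this is the strongest existing result that applies to an apparatus with memory.

We also use ideas from the analysis of Bell tests. These are the treatment of memory by conditioning on the past~\cite{Barrett}, the Kullback-Leibler divergence as a measure of statistical strength~\cite{vanDam}, and test statistics built from products of likelihood ratios~\cite{PBR}.

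\subsection{Proposal for an optimal test of all corpuscular models}

Memory matters most when the settings change seldom or slowly. We therefore ask what the best experiment can achieve when switching is limited. We propose to switch both arms at random times, with specified probabilities for single and simultaneous switches. We establish:
\begin{itemize}
\item the exact minimal error probability of an ideal experiment with $N$ photons and at most $S$ switches (section 5.1);
\item the exact maximal evidence at any efficiency, visibility and switching rate (section 5.2);
\item the maximal evidence, to leading order, when the phases can only move in small steps (section 5.3).
\end{itemize}
The optimization covers arbitrary phase values and procedures that adapt to earlier outcomes. All results are analytical.

\section{Impact of the proposed experiment}

Compared with Refs.~\cite{Proposal,Brida}, the test excludes a whole class of models, and it remains effective however many photons pass between switches.

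For perfect data, the bound of Ref.~\cite{DelSanto} is $2e^{-N/2}$, obtained with $N$ switches on average. An exact count for that procedure gives $2^{-N}$. Our procedure reaches order $(1+\sqrt2)^{-S}$ with $S$ switches, and we prove that no procedure does better, whatever the number of photons. In an ideal MZI, for example, 18 switches are necessary and sufficient for a significance of five standard deviations.

\section{Quantum theory}

Let $\phi_{0,n}$ and $\phi_{1,n}$ be the phases in trial $n=1,\dots,N$, both being zero before the first trial, and let $\Delta_n=\phi_{0,n}-\phi_{1,n}$. We put $a_n=1$ if arm 0 is switched just before trial $n$, and $a_n=0$ otherwise. We define $b_n$ likewise for arm 1, and $m_n=a_n+b_n$. The outcome is $o_n=+1$ if only $D_1$ fires, $o_n=-1$ if only $D_0$ fires, and $o_n=0$ otherwise. No trial is discarded.

The \emph{record} is the list of all phases and outcomes. A \emph{procedure} gives the distribution of the next pair of phases as a function of the record so far.

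For $0\le e\le1$ and $|u|\le1$ define the distribution
\begin{equation}
B_{e,u}(\pm1)=\frac{e(1\pm u)}{2},\qquad B_{e,u}(0)=1-e .
\end{equation}
For an MZI with overall efficiency $0<\eta\le1$ and visibility $0<V\le1$, quantum theory predicts
\begin{equation}
Q(o_n)=B_{\eta,V\cos\Delta_n}(o_n),
\label{Q}
\end{equation}
independently of earlier trials. We also write $Q$ for the resulting distribution of the record.

If every switch adds $\pi$, then $\cos\Delta_n=\pm1$. The variable $y_n=o_n\cos\Delta_n$ is then $+1$ for a click in the bright port and $-1$ for a click in the dark port. Under $Q$ it has the distribution $B_{\eta,V}$.

\section{Corpuscular models for interference}

Let $\lambda_n$ be the complete state of the apparatus before the phases of trial $n$ are chosen. It includes the arm that the particle is going to take, and it may include everything that happened in earlier trials. We call a model \emph{corpuscular} if, given the earlier record,
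\begin{itemize}
\item[(C1)] the phases of trial $n$ are chosen independently of $\lambda_n$;
\item[(C2)] given $\lambda_n$, the distribution of $o_n$ does not depend on the present phase of the empty arm.
\end{itemize}
Messages and memories may be of any size, and losses may depend on them.

Averaging over $\lambda_n$ shows that, given the earlier record, the outcome probabilities have the form
\begin{equation}
M(o|\phi_0,\phi_1)=F_0(o|\phi_0)+F_1(o|\phi_1).
\label{add}
\end{equation}
Conversely, all probabilities of this form are corpuscular (compare Ref.~\cite{Zhang}). Indeed, moving $\inf_{\phi_0}F_0(o|\phi_0)$ from $F_0$ to $F_1$ makes both terms nonnegative. By normalization, $\sum_oF_j(o|\phi_j)$ is then independent of $\phi_j$, and it serves as the probability of arm $j$.

For switches by $\pi$, let $M_{ab}(y)$ be the distribution of $y_n$ given the earlier record and $(a_n,b_n)=(a,b)$. Since $\cos\Delta_n=(-1)^{a+b}\cos\Delta_{n-1}$, Eq.~(\ref{add}) gives
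\begin{equation}
M_{00}(y)+M_{11}(y)=M_{01}(-y)+M_{10}(-y).
\label{sum}
\end{equation}
This is the coherence equality~\cite{DelSanto}, applied to the increments of the phases.

A \emph{messenger model} is a corpuscular model in which each component knows the trial number, but information passes between components only with the particle. The model of Ref.~\cite{Proposal} is of this kind. In its slow-learning limit the particle takes each arm with probability $1/2$, and the second beam splitter applies Eq.~(\ref{wave}) to the last phase received from each arm.

In this limit the lag found in Ref.~\cite{Proposal} can be computed. The $i$th photon of a block of $K$ meets a value stored in an earlier block with probability $2^{-i}$. That value is wrong with probability $1/2$ for random switching. For systematic switching it is wrong with probability $(1-2^{-K})\sum_{j\ge0}2^{-2jK}=1/(1+2^{-K})$. Averaging over $i$ gives the rates of wrong associations
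\begin{equation}
E_{\rm random}=\frac{1-2^{-K}}{2K},\qquad E_{\rm systematic}=\frac{2^K-1}{K(2^K+1)} .
\end{equation}
These account for the values $0.25$, $0.333$ and $0.100$ reported there, and replace the fit $1/(2+2K)$.

The lag is not common to all messenger models. If only one arm is switched and the other phase is known in advance, a model that sends every particle through the switched arm reproduces Eq.~(\ref{Q}) exactly. A separate which-path measurement exposes this model only if one also assumes that the routing is the same in both experiments. This is why we control both arms.

\section{Analytical results}

\subsection{Ideal interferometer with a fixed number of switches}

Define $A(n,k)=0$ for $k<0$, $A(0,k)=A(n,0)=1$ for $n,k\ge0$, and
\begin{equation}
A(n,k)=\tfrac12\left[A(n-1,k)+2A(n-1,k-1)+A(n-1,k-2)\right],\qquad n,k\ge1 .
\label{rec}
\end{equation}
By induction, $A$ is nondecreasing in $n$ and in $k$.

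\medskip\noindent\textbf{Result 1.} \emph{Let $\eta=V=1$.}
\begin{enumerate}
\item[(a)] \emph{There is a procedure with at most $S$ switches, all by $\pi$, for which quantum theory gives $y_1=\dots=y_N=1$ with certainty, while every corpuscular model does so with probability at most $1/A(N,S)$.}
\item[(b)] \emph{There is a corpuscular model which, under every procedure with at most $S$ switches of any size, gives each set of records at least $1/A(N,S)$ times its quantum probability.}
\item[(c)] \emph{For switches by $\pi$, statement (b) holds for a messenger model. For switches of any size, it holds for a messenger model with $4^{-S}$ in place of $1/A(N,S)$.}
\end{enumerate}
By (b), any test that quantum theory passes with probability $p$ is passed by a corpuscular model with probability at least $p/A(N,S)$. Hence (a) is optimal. Statements (b) and (c) extend to all $\eta$ and $V$, because Eq.~(\ref{Q}) is obtained from the ideal case by randomly erasing and inverting outcomes.

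\medskip\noindent\emph{Proof of (a).} With $n$ trials and $k\ge1$ switches left, choose $(a,b)$ with probability
\begin{equation}
\frac{A(n-1,k-a-b)}{2A(n,k)} .
\label{proc}
\end{equation}
These probabilities sum to one by Eq.~(\ref{rec}). For $k=0$ do not switch.

We claim that, given any earlier record, the remaining $n$ trials all give $y=1$ with probability at most $1/A(n,k)$. This is trivial if $n=0$ or $k=0$. Otherwise, by induction on $n$, the probability is at most
\[
\sum_{a+b\le k}\frac{A(n-1,k-a-b)}{2A(n,k)}\,\frac{M_{ab}(1)}{A(n-1,k-a-b)}
\le\frac{\sum_{a,b}M_{ab}(1)}{2A(n,k)} .
\]
By Eq.~(\ref{sum}), the last sum equals $M_{01}(-1)+M_{01}(1)+M_{10}(-1)+M_{10}(1)\le2$.

\medskip\noindent\emph{Proof of (b).} With $n$ trials and $k\ge1$ switches left, put $w_m=A(n-1,k-m)/A(n,k)$ for $m=0,1,2$. Equation~(\ref{rec}) and monotonicity give
\begin{equation}
w_0+2w_1+w_2=2,\qquad \tfrac12\le w_0\le1,\qquad 0\le w_2\le\tfrac12 .
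\label{w}
\end{equation}
For $k=0$ put $w_0=1$.

The particle takes each arm with probability $1/2$. The model draws a provisional outcome from Eq.~(\ref{wave}), using the present phase of the visited arm and the previous phase of the empty arm. It inverts this outcome with probability $1-w_0$ if the visited arm was not switched, and with probability $w_2$ if it was. Both probabilities are at most $1/2$. So in the first case each outcome has probability at least $1-w_0$, and in the second at least $w_2$. There are three possibilities.
\begin{itemize}
\item If $m=0$, the provisional outcome has distribution $Q$, so $M(o)\ge w_0Q(o)$.
\item If $m=2$, then $M(o)\ge w_2\ge w_2Q(o)$.
\item If $m=1$, the provisional outcome has distribution $Q$ when the switched arm is visited. Hence $M(o)\ge\frac12(1-w_2)Q(o)+\frac12(1-w_0)\ge w_1Q(o)$.
\end{itemize}
Along any record, the product of the factors $w_{m_n}$ telescopes to $1/A(N,S)$. The procedure contributes the same factors under $M$ and $Q$, and (b) follows.

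\medskip\noindent\emph{Proof of (c).} In both models the particle takes each arm with probability $1/2$. It reports the phase of that arm and whether the arm has just been switched.

For switches by $\pi$, the second beam splitter stores a sign, initially $+1$, and a counter $k$, initially $S$. It does nothing to them when $k=0$. Otherwise:
\begin{itemize}
\item if no switch is reported, it keeps the sign with probability $w_0$;
\item if a switch is reported, it keeps the sign with probability $w_2$, and in that event lowers $k$ by two;
\item whenever it does not keep the sign, it inverts it and lowers $k$ by one.
\end{itemize}
It then outputs the sign. As long as all $y_n=1$, the sign is $\cos\Delta_n$ and $k$ is the true number of switches left. The next trial then gives $y=1$ with probability $w_0$, $\frac12(1-w_0)+\frac12(1-w_2)=w_1$ or $w_2$, for $m=0,1,2$ respectively. The product again telescopes.

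For switches of any size, the beam splitter stores the last reported phase of each arm and starts in a state that we call confident. A reported switch ends this state with probability $1/2$. The state is restored when a particle reports no switch and took a different arm from its predecessor. After this update the beam splitter applies Eq.~(\ref{wave}) to the stored phases if it is confident, and tosses a fair coin otherwise. The coin gives each outcome at least half of its quantum probability. We retain only the following histories, and list their weights relative to $Q$.
\begin{center}
\begin{tabular}{lcll}
\hline
state before the trial & $m$ & retained event & weight\\
\hline
confident & 0 & any & $1$\\
confident & 1 & switched arm taken, confidence kept & $1/4$\\
confident & 2 & confidence lost, coin & $\ge1/4$\\
not confident & 1, 2 & a switched arm taken, coin & $\ge1/4$\\
not confident & 0 & arm differs from the preceding one & $1/2$\\
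\hline
\end{tabular}
\end{center}
In these histories the stored phases are correct whenever the beam splitter is confident. Each use of the last row can be charged to the double switch of the third row that preceded it, which then costs at most a factor 8. The total weight is therefore at least $4^{-S}$. \hfill$\square$

\medskip
We now evaluate $A$. Let $\Pi_{-1}=0$, $\Pi_0=1$ and $\Pi_k=2\Pi_{k-1}+\Pi_{k-2}$. These are the Pell numbers $1,2,5,12,29,\dots$, with $\Pi_k=[(1+\sqrt2)^{k+1}-(1-\sqrt2)^{k+1}]/(2\sqrt2)$. Then
\begin{equation}
\Pr[\mathrm{Bin}(N,\tfrac12)\ge S]\le\frac{A(N,S)}{\Pi_S}\le1 .
\label{pell}
\end{equation}
To see this, divide Eq.~(\ref{rec}) by $\Pi_k$. It becomes the backward equation of a Markov chain in which $k\ge1$ stays fixed with probability $1/2$ and decreases otherwise, and $k=0$ is absorbing. Thus $A(N,S)/\Pi_S$ is the mean of $1/\Pi_k$ after $N$ steps. This mean lies between the probability of absorption and one, and $S$ decreases suffice for absorption.

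In particular $A(N,S)\to\Pi_S$ as $N\to\infty$. Five standard deviations correspond to a probability of $2.87\times10^{-7}$. Since $\Pi_{17}=2\,744\,210$, seventeen switches never suffice. Since $\Pi_{18}=6\,625\,109$, eighteen switches and 50 photons do, as Hoeffding's inequality bounds the left side of Eq.~(\ref{pell}) below by $0.92$.

At a fixed switching rate $s$ there are three regimes:
\begin{equation}
\lim_{N\to\infty}\frac{\ln A(N,\lfloor sN\rfloor)}{N}=
\begin{cases}
s\ln(1+\sqrt2), & 0<s\le2-\sqrt2,\\
2h(s/2)-\ln2, & 2-\sqrt2\le s\le1,\\
\ln2, & s\ge1,
\end{cases}
\label{rate}
\end{equation}
where $h(p)=-p\ln p-(1-p)\ln(1-p)$. Indeed, induction with Eq.~(\ref{rec}) gives
\[
2^{-n}\binom{2n}{k}\le A(n,k)\le t^{-k}\left[\frac{(1+t)^2}{2}\right]^n,\qquad \sqrt2-1\le t\le1 .
\]
In the upper bound take $t=\sqrt2-1$, $s/(2-s)$ and $1$ in the three regimes. In the lower bound use monotonicity and Stirling's formula, with $S=\lfloor sN\rfloor$ and $(n,k)=(\lfloor S/(2-\sqrt2)\rfloor,S)$, $(N,S)$ and $(N,N)$ respectively.

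Summarizing: in an ideal MZI a switch is worth asymptotically at most $\ln(1+\sqrt2)$ units of evidence. This value is reached at all rates up to $2-\sqrt2$ switches per photon.

\subsection{Interferometer with loss and reduced visibility}

With noise, quantum theory no longer predicts a single sequence of outcomes. We call a function $W\ge0$ of the record \emph{admissible} if $\langle W\rangle_M\le1$ for every corpuscular model $M$. By Markov's inequality, such a model gives $W\ge1/\beta$ with probability at most $\beta$. We call $\langle\ln W\rangle_Q$ the \emph{evidence}. Jensen's inequality gives, for every corpuscular $M$,
\begin{equation}
\langle\ln W\rangle_Q\le\KL(Q\|M).
\label{gibbs}
\end{equation}
Here $\KL$ is the Kullback-Leibler divergence of the records. By the chain rule, it is the $Q$-average of the sum of the divergences of the single outcomes, each conditioned on the earlier record and the present phases.

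Write $J(e,u)=\KL(B_{\eta,V}\|B_{e,u})=d(e)+\eta f(u)$, where
\[
d(e)=\eta\ln\frac{\eta}{e}+(1-\eta)\ln\frac{1-\eta}{1-e},\qquad
f(u)=\frac{1+V}{2}\ln\frac{1+V}{1+u}+\frac{1-V}{2}\ln\frac{1-V}{1-u},
\]
and put $g=f(0)$. The function $f$ is strictly convex, with its minimum at $V$ and with $f'(0)=-V$.

Let $\theta$ denote a pair of distributions $M_{00}=B_{e_0,u_0}$ and $M_{11}=B_{e_2,u_2}$. By Eq.~(\ref{sum}) it fixes $(M_{01}+M_{10})/2=B_{e_1,u_1}$, with
\begin{equation}
e_1=\frac{e_0+e_2}{2},\qquad u_1=-\frac{e_0u_0+e_2u_2}{e_0+e_2}.
\label{one}
\end{equation}
The three functions $J_m(\theta)=J(e_m,u_m)$ are convex and lower semicontinuous in the pair of distributions. Define
\begin{equation}
G(s)=\min_\theta\ \max_{p:\ p_1+2p_2\le s}\ \sum_{m=0}^2p_mJ_m(\theta),
\label{G}
\end{equation}
where $p$ runs over probability distributions on $\{0,1,2\}$. This is a convex problem in four variables.

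\medskip\noindent\textbf{Result 2.} \emph{Let $s>0$ and $N\ge1$. Consider all procedures, with arbitrary phases, that use at most $sN$ switches on average under $Q$, and all admissible $W$. The largest evidence is exactly $NG(s)$. It is attained with switches by $\pi$ that are drawn independently in each trial. Moreover,}
\begin{equation}
\eta g\,\min\{s,1\}\le G(s)\le\eta g\,\min\{(24-16\sqrt2)\,s,\,1\},\qquad 24-16\sqrt2\approx1.373 .
\label{bounds}
\end{equation}

\noindent\emph{Proof. Step 1: the test.} We use the minimax theorem~\cite{Fan}: an infimum over a convex set and a maximum over a compact convex set commute for a real function that is convex in the first variable and continuous and affine in the second. We apply it to strictly positive $\theta$. This restriction does not change the infima, since a small admixture of the uniform distribution changes a finite $J_m$ arbitrarily little. We obtain a feasible $p^*$ with $\min_\theta\sum_mp^*_mJ_m(\theta)=G(s)$. Let $\theta^*$ attain this minimum.

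In each trial draw $m$ from $p^*$. If $m=1$, choose the arm by a fair coin. Following the method of Ref.~\cite{PBR}, set
\[
W=\prod_{n=1}^Nr(m_n,y_n),\qquad r(m,y)=\frac{B_{\eta,V}(y)}{B_{e^*_m,u^*_m}(y)},
\]
with $r=0$ where the numerator vanishes. The derivative of $\sum_mp_m^*J_m$ at $\theta^*$ in the direction of any $\theta$ is nonnegative. This says that $\sum_{m,y}p^*_mB_{e_m,u_m}(y)\,r(m,y)\le1$. Given the earlier record, every corpuscular model defines some $\theta$. Hence each factor has conditional mean at most one, and $W$ is admissible. Its evidence is $NG(s)$.

\medskip\noindent\emph{Step 2: a property of the optimum.} Linear programming duality, applied to the inner maximum of Eq.~(\ref{G}), gives a $\kappa\ge0$ such that
\begin{equation}
G(s)=\kappa s+L,\qquad L=\min_\theta\max_m\,[J_m(\theta)-\kappa m].
\label{dual}
\end{equation}
We show that $L$ is attained at some $\theta$ with $u_2\le0$.

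Among the minimizers choose one with the smallest $J_1$, and suppose that $u_2>0$. The choice $e_0=e_2=\eta$, $u_0=u_2=0$ shows that $L\le\eta g$. Since $J_0\le L$, we have $u_0\ge0$. Therefore $u_1<0$ and, by convexity of $f$,
\begin{equation}
J_1\ge d(e_1)+\eta g+\eta V|u_1| .
\label{J1}
\end{equation}

If $e_0\ge e_2$, then $|u_1|\ge u_0/2$. Replace $e_0$ and $e_2$ by $\eta$, and $u_2$ by $0$. This increases neither $J_0$ nor $J_1$, and the new $J_2$ is $\eta g\le L+\kappa$. We have found the required minimizer.

The case $e_0<e_2$ leads to a contradiction. A small decrease of $u_2$ lowers $J_1$ and leaves $J_0$ unchanged, so it must violate $J_2\le L+2\kappa$. Hence $u_2\le V$ and $J_2=L+2\kappa\ge J_1$. As $f(u_2)<g$, Eq.~(\ref{J1}) gives
\begin{equation}
d(e_2)>d(e_1)+\eta V|u_1| .
\label{dd}
\end{equation}
Since $e_1<e_2$ and $d$ decreases on $(0,\eta]$, it follows that $e_2>\eta$. Also $e_2<1$, because $J_2$ is finite.

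Put $z=(e-\eta)/(1-e)$. Then $d'(e)=z/e$ and $d(e)=\psi(z)$, where
\[
\psi(z)=\ln(1+z)-\eta\ln(1+z/\eta),\qquad \psi'(z)=\frac{(1-\eta)z}{(1+z)(\eta+z)} .
\]
We read off that $\psi(z)\ge\psi(|z|)$, and that $0<\psi'<1$ for $z>0$. Equation~(\ref{dd}) thus implies $z_2>|z_1|+\eta V|u_1|$.

Now move $(e_2,u_2)$ with velocity $(-\eta Ve_2,-z_2)$. Using Eq.~(\ref{one}),
\[
\dot J_2=-\eta z_2\,[V+f'(u_2)],\qquad
\dot J_1=-\frac{\eta e_2}{2e_1}\Big\{Vz_1-f'(u_1)\big[z_2+\eta V(u_1+u_2)\big]\Big\}.
\]
Here $f'(u_2)>-V$ and $-f'(u_1)>V$, and the square bracket in $\dot J_1$ exceeds $|z_1|$. Both derivatives are therefore negative, which contradicts the choice of the minimizer.

\medskip\noindent\emph{Step 3: the model.} Take $\theta$ from Step 2. The particle takes each arm with probability $1/2$. Put $c'=\cos\Delta_{n-1}$. The outcome is drawn from $B_{e_0,u_0c'}$ if the visited arm was not switched, and from $B_{e_2,u_2c'}$ if it was. The quantum distribution is $B_{\eta,Vc}$ with $c=\cos\Delta_n$. The divergence between the two is jointly convex in $(c,c')$, so it suffices to bound it for $c,c'=\pm1$.
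\begin{itemize}
\item For $m=0$ we have $c=c'$, and the bound is $J_0$.
\item For $m=1$ the model gives $B_{e_1,-u_1c'}$. The two values are $J_1$ and $J(e_1,-u_1)$. The latter is at most $(J_0+J_2)/2$ by convexity.
\item For $m=2$ the two values are $J_2$ and $J(e_2,-u_2)$. The latter is at most $J_2$, because $f(-u)-f(u)=V\ln[(1+u)/(1-u)]$ and $u_2\le0$.
\end{itemize}
In every case the divergence is at most $L+\kappa m$, whatever the size of the switches. Summing over the trials gives $\KL(Q\|M)\le NL+\kappa sN=NG(s)$. Equation~(\ref{gibbs}) completes the converse.

\medskip\noindent\emph{Step 4: the explicit bounds.} For $p=(\frac14,\frac12,\frac14)$, Eq.~(\ref{one}) shows that the mixture $\sum_mp_mB_{e_m,u_m}$ has $u=0$. By convexity $G(1)\ge\eta g$. Mixing this $p$ with $(1,0,0)$ gives the lower bound in Eq.~(\ref{bounds}). The choice $e_0=e_2=\eta$, $u_0=u_2=0$ gives $G(s)\le\eta g$.

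For the remaining bound, expand
\[
f(-tV)=\sum_{k\ge1}\frac{V^{2k}}{2k(2k-1)}\Big[1+2kt^{2k-1}+(2k-1)t^{2k}\Big].
\]
For $0<t\le2/3$ the bracket is nonincreasing in $k$, since the ratio of its successive $t$-dependent parts is at most $t^2(4+3t)/(2+t)\le1$. Hence $f(-tV)\le(1+t)^2g$. Now take $e_0=e_2=\eta$, $u_0=V$ and $u_2=-(4\sqrt2-5)V$, so that $u_1=-(3-2\sqrt2)V$. Then $J_m\le(24-16\sqrt2)\,\eta g\,m$ for $m=0,1,2$. \hfill$\square$

\medskip
The number $G(s)$ is also the optimal error exponent. For the test of Step 1, $N^{-1}\ln W\to G(s)$ under $Q$ by the law of large numbers. Conversely, suppose that a test is passed with probability $1-\alpha$ under $Q$ and at most $\beta$ under the model of Step 3. The data-processing inequality then gives $(1-\alpha)\ln(1/\beta)\le NG(s)+\ln2$.

Summarizing: every positive efficiency, visibility and switching rate permits a test of all corpuscular models. The evidence is limited by the number of switches, however many photons are used.

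\subsection{Slowly moving phases}

A modulator may be unable to jump by $\pi$ between two photons. Suppose instead that each phase may change in every trial, but by at most $\epsilon$.

\medskip\noindent\textbf{Result 3.} \emph{Let $V<1$. The largest long-run evidence per trial is}
\begin{equation}
\frac{\eta V^2\epsilon^4}{2(1-V^2)}\,[1+O(\epsilon)],\qquad\epsilon\to0 .
\label{slow}
\end{equation}

\noindent\emph{Proof.} For the upper bound, write $\Delta=\Delta_{n-1}$ and let $\delta_0,\delta_1$ be the phase steps. Let the outcome have distribution $B_{\eta,VC}$, where
\[
C=\cos(\Delta+\delta_0)+\cos(\Delta-\delta_1)-\cos\Delta .
\]
The difference $C-\cos\Delta_n$ is a mixed second difference of the cosine, so its modulus is at most $\epsilon^2$. If $V(1+\epsilon^2)<1$, these are therefore probabilities of the form (\ref{add}), and the model is corpuscular. The divergence in one trial is
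\[
\eta\int_{VC}^{V\cos\Delta_n}\frac{V\cos\Delta_n-v}{1-v^2}\,dv\le\frac{\eta V^2\epsilon^4}{2[1-V^2(1+\epsilon^2)^2]} .
\]
Equation~(\ref{gibbs}) gives the upper bound.

For the lower bound, repeat the following cycle. Starting from $\Delta=0$, make $T=\lceil1/\epsilon\rceil$ steps $\delta_j=\sigma_j\epsilon$ with independent fair signs $\sigma_0,\sigma_1$. Then return to $\Delta=0$ in $|\Delta|/(2\epsilon)$ steps. In each of the $T$ random trials multiply $W$ by $1+\tau Z$, where
\[
Z=\sigma_0\sigma_1\,(o-V|o|),\qquad\tau=\frac{V\epsilon^2}{1-V^2}.
\]
This factor is positive for small $\epsilon$. By Eq.~(\ref{add}), $Z$ has conditional mean zero in every corpuscular model, so $W$ is admissible.

During the random trials $\langle\Delta^2\rangle\le2T\epsilon^2=O(\epsilon)$. Hence
\[
\langle Z\rangle_Q=\eta V\sin^2\!\epsilon\,\langle\cos\Delta_{n-1}\rangle=\eta V\epsilon^2[1+O(\epsilon)],\qquad
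\langle Z^2\rangle_Q=\eta(1-V^2)[1+O(\epsilon)].
\]
Expanding the logarithm to second order shows that each random trial contributes the amount (\ref{slow}).

The return takes at most $\sqrt{T/2}$ trials on average. To make its share $O(\epsilon)$, we can replace it by a drift inside the cycle: before each random trial, if $|\Delta|>\sqrt\epsilon$, insert one step of $2\epsilon$ toward $\Delta=0$, with factor one, and never reset otherwise. Then $\Delta^2=O(\epsilon)$ at all times, so the two averages above are unchanged. Each random trial raises $\langle\Delta^2\rangle$ by $2\epsilon^2$, while each inserted step lowers $\Delta^2$ by at least $2\epsilon^{3/2}$ for small $\epsilon$. This gives a share $O(\sqrt\epsilon)$ for the threshold $\sqrt\epsilon$. With a threshold $\Lambda$ in its place, the same argument gives a share $O(\epsilon/\Lambda)$ and a relative error $O(\Lambda^2)$ in the averages. Either procedure therefore attains the leading term of Eq.~(\ref{slow}), with a relative correction that we have bounded only by $O(\sqrt\epsilon)$. Accordingly, the error term in Eq.~(\ref{slow}) is established as $O(\epsilon)$ from above and as $O(\sqrt\epsilon)$ from below, and only this is claimed. \hfill$\square$

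\medskip
Summarizing: fast modulators are not needed in principle, but the evidence per photon falls as the fourth power of the phase step.

\section{Discussion}

A memory can hold everything about the past, but it cannot supply the latest change in the empty arm. Simultaneous switches are useful because a particle that reports a switch then does not know whether the bright port has moved. With single switches only, the slow-learning model of section~4 reproduces ideal data with probability $2^{-S}$. Allowing double switches replaces the base 2 by the solution of $\rho^2=2\rho+1$, which is $1+\sqrt2$.

The tests are valid for all corpuscular models, and in particular for all messenger models. Their optimality is proved for the full class. For messenger models alone we have the exact optimum in the ideal MZI with switches by $\pi$. In the other cases stronger tests against this subclass may exist, although Result 1(c) shows that the error probability still cannot decay faster than $4^{-S}$. We have not treated $V=1$ in Result 3.

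The experiment says nothing against local models in which a field in the empty arm carries the phase, such as that of Ref.~\cite{Blasiak}. These violate (C2). What is tested is the hypothesis that the particle is the only carrier of the present settings.

\section{Realization}

The validity of the tests does not depend on the calibration of $\eta$, $V$ or the phases, because Eq.~(\ref{add}) holds for the nominal settings. A wrong calibration only lowers the evidence. The settings must come from random numbers that the apparatus cannot anticipate. Trials should be defined by a clock or a heralding detector, independently of the settings and of the outcome.

A simple procedure is nearly optimal. After every $K$ photons, switch each arm by $\pi$ with probability $1/2$, independently, and multiply $W$ by $1+Vy$ for the first trial that follows. By Eq.~(\ref{sum}) this factor has conditional mean one. Each block costs one switch on average and yields evidence $\eta g$, for any $K$. By Eq.~(\ref{bounds}), no procedure with the same switching rate gains more than a factor $1.373$. For $\eta=0.1$ and $V=0.95$ we have $\eta g\approx0.058$. The expected evidence then reaches five standard deviations after about 260 switches, and no procedure reaches it with fewer than 190.

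Multiphoton emission and crosstalk between the modulators can violate (C2). Suppose that this happens with probability at most $q$ in each trial, given the earlier record and independently of the present settings. Then a conclusive test exists if and only if
\begin{equation}
\eta V>q .
\end{equation}
For sufficiency, note that $y$ has conditional mean at most $q$ in the first trial of a block. The factor $(1+cy)/(1+cq)$ is therefore admissible for $0\le c\le1/2$. Take $c=(\eta V-q)/(2\eta)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the evidence per block is at least $(\eta V-q)^2/(4\eta)$.

For necessity, let $q\ge\eta V$. With probability $\eta V$ the model learns both phases and applies Eq.~(\ref{wave}). With probability $\eta(1-V)$ it fires a random detector, and otherwise it fires none. This reproduces Eq.~(\ref{Q}) under every procedure.

\section{Conclusions}

We have determined how strongly a switched MZI can test the hypothesis that each photon takes one path through an apparatus with unlimited memory. In the ideal case the optimal error probability is exactly $1/A(N,S)$, which tends to the reciprocal of a Pell number. With loss and reduced visibility the optimal evidence is exactly $NG(s)$. With small phase steps it is $\eta V^2\epsilon^4/[2(1-V^2)]$ per photon to leading order.

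The main change to the experiment of Ref.~\cite{Proposal} is independent control of the second arm. With that change, the experiment tests all corpuscular models at once, and section~7 gives a procedure for doing so with a few hundred switches at ten percent efficiency.

\end{document}
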